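\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mtheorem}{Theorem}
\newtheorem{mcorollary}[mtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\htop}{h_{\rm top}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Ergodic approximation without blenders]{Nonhyperbolic dynamics with one-dimensional center:\\ Ergodic approximation without blenders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $C^1$ partially hyperbolic diffeomorphisms with one-dimensional center and minimal strong foliations, and step skew-products given by minimal systems of circle diffeomorphisms. We prove a dichotomy. Either all invariant measures have zero center exponent, or every nonhyperbolic ergodic measure is a limit, weak$\ast$ and in entropy, of horseshoes of strictly larger entropy. No blender, covering axiom, or dynamical coherence is assumed.

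In the second case there is an entropy gap: all ergodic measures of nearly maximal entropy are hyperbolic, with exponent bounded away from zero. We also give criteria for approximation by horseshoes of a prescribed index, and a $C^\infty$ example in which only one index is possible.
\end{abstract}

\maketitle
\tableofcontents

\begin{flushright}
\emph{no blender required}\\
\emph{dense leaves carry the orbits}\\
\emph{entropy goes up}
\end{flushright}

\section{Introduction}

This paper is about the position of nonhyperbolic ergodic measures among the hyperbolic ones when the center direction is one-dimensional. We show that, if the strong foliations are minimal, a single hyperbolic measure suffices for every nonhyperbolic ergodic measure to be approximated by horseshoes. Moreover, the approximation can be made with a gain of entropy, see Theorem~\ref{t.main}.

For hyperbolic measures, approximation by horseshoes goes back to Katok~\cite{Kat}. The first result for measures with zero exponent is due to D\'iaz, Gelfert, and Rams~\cite[Theorem 1]{DGR}. They consider transitive step skew-products with circle fibers satisfying axioms of accessibility (Acc$\pm$) and of controlled expanding covering (CEC$\pm$). They approximate every nonhyperbolic ergodic measure, weak$\ast$ and in entropy, by horseshoes of either index. D\'iaz, Gelfert, and Santiago~\cite{DGS} and Yang and Zhang~\cite{YZ} extended this to diffeomorphisms with minimal strong foliations and blender-horseshoes of both types, a class now denoted by $\mathrm{BM}^1$.\footnote{Approximation by periodic measures was obtained by Bonatti and Zhang~\cite{BZ}. For the later theory of this class see~\cite{DGZ,DGRZ}.} Zhang~\cite{Zha} replaced the blenders and one of the two minimality assumptions by the hypothesis that the center is mostly expanding.

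These proofs share a mechanism. Along an orbit segment of length $n$ with zero exponent one controls a center curve of length $e^{-\varepsilon n}$, which has to be brought back to unit size in time $O(\varepsilon n)$. The covering axioms, the blenders, and the mostly expanding center all serve this purpose. We avoid this step by selecting orbit segments along which a center curve of \emph{fixed} length stays short.

Let us be more precise. Throughout, $f\colon X\to X$ is a map of one of the following two kinds.
\begin{description}
\item[(D)] A $C^1$ diffeomorphism of a closed manifold with an invariant dominated splitting $E^s\oplus E^c\oplus E^u$ into nontrivial bundles, where $E^s$ is uniformly contracted, $E^u$ is uniformly expanded, and $\dim E^c=1$. A \emph{center curve} is a $C^1$ curve tangent to $E^c$, and $\varphi=\log\lVert Df|_{E^c}\rVert$.
\item[(S)] A step skew-product $(\xi,x)\mapsto((\xi_{i+1})_i,f_{\xi_0}(x))$ on $\{0,\dots,k-1\}^\bZ\times\bS^1$, $k\ge2$, whose fiber maps $f_i$ are $C^1$ diffeomorphisms. A \emph{center curve} is an arc in a fiber, and $\varphi(\xi,x)=\log\lvert f_{\xi_0}'(x)\rvert$.
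\end{description}

\noindent\textbf{Axiom M (Minimality).} In case (D), every strong stable leaf and every strong unstable leaf is dense. In case (S), every point of $\bS^1$ has a dense orbit under the semigroup generated by the maps $f_i$, and also under the one generated by their inverses.
\smallskip

The \emph{exponent} of an invariant probability measure is $\chi(\mu)=\int\varphi\,d\mu$, and $h(\mu)$ denotes its entropy. An ergodic measure is \emph{nonhyperbolic} if $\chi(\mu)=0$ and \emph{hyperbolic} otherwise. A \emph{horseshoe} is a transitive locally maximal hyperbolic set, possibly a periodic orbit. It is \emph{contracting} or \emph{expanding} according to its center behavior. We metrize the weak$\ast$ topology by
\[
D(\mu,\nu)=\sup\Big\{\int\psi\,d\mu-\int\psi\,d\nu\ :\ \psi\colon X\to[0,1]\text{ is $1$-Lipschitz}\Big\},
\]
and write $D(\Gamma,\mu)$ for the maximum of $D(\nu,\mu)$ over the invariant measures $\nu$ supported in $\Gamma$. We say that $\mu$ is \emph{approximated by horseshoes} if for every $\varepsilon>0$ some horseshoe satisfies $D(\Gamma,\mu)<\varepsilon$ and $\lvert\htop(f,\Gamma)-h(\mu)\rvert<\varepsilon$.

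\begin{mtheorem}\label{t.main}
Let $f$ be as in {\rm(D)} or {\rm(S)} and assume Axiom M. Then exactly one of the following holds.
\begin{itemize}
\item[1.] Every invariant measure has zero exponent.
\item[2.] For every nonhyperbolic ergodic measure $\mu$ and every $\varepsilon>0$ there is a horseshoe $\Gamma$ such that
\[
D(\Gamma,\mu)<\varepsilon
\quad\text{and}\quad
h(\mu)<\htop(f,\Gamma)<h(\mu)+\varepsilon .
\]
\end{itemize}
\end{mtheorem}

The first case occurs, for instance, when the fiber maps are irrational rotations, and then there is no horseshoe at all. The systems of~\cite{DGR,DGS,YZ} belong to the second case, see Lemma~\ref{l.old}.

The index of the horseshoes is governed by the topological behavior of center curves. Writing $\lvert\gamma\rvert$ for length, let
\[
\ell_n(x,t)=\sup\{\lvert f^{-n}\gamma\rvert:\gamma\text{ is a center curve},\ x\in\gamma,\ \lvert\gamma\rvert\le t\}.
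\]
An ergodic measure is \emph{topologically expanding} if for almost every $x$ there is $t>0$ with $\ell_n(x,t)\to0$ as $n\to\infty$. It is \emph{topologically contracting} if it is topologically expanding for $f^{-1}$. No measure is both, see Lemma~\ref{l.notboth}. We also use a variant of Property SH of Pujals and Sambarino~\cite{PS}. Here $W^s_C(x)$ is the ball of radius $C$ in the strong stable leaf of $x$.

\smallskip\noindent\textbf{Property SH$^s$.} There are $\kappa,C>0$ such that for every $x\in X$ and $m\ge1$ some $y\in W^s_C(x)$ satisfies $\sum_{j=1}^m\varphi(f^{-j}y)\le C-\kappa m$. \textbf{Property SH$^u$} is the same condition for $f^{-1}$.

\begin{mtheorem}\label{t.index}
Let $f$ be as in {\rm(D)} or {\rm(S)}, with all strong unstable leaves dense. Let $\mu,\nu$ be ergodic measures with $\chi(\mu)=0$ and $\chi(\nu)<0$. Assume that $\mu$ is not topologically expanding, or that $f$ has Property SH$^s$.

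Then $(1-t)\mu+t\nu$ is approximated by contracting horseshoes for every $t\in[0,1]$.
\end{mtheorem}

Applied to $f$ and $f^{-1}$ with $t=0$, this contains the two-sided approximation theorems of~\cite{DGR,DGS,YZ}. The last assumption cannot be dropped. Proposition~\ref{p.thompson} gives a $C^\infty$ system with Axiom M and hyperbolic measures of both signs in which some nonhyperbolic measure of positive entropy is approximated from one side only.

The main source of the strict inequality in Theorem~\ref{t.main} is the following entropy gap.

\begin{mtheorem}\label{t.gap}
Assume that $f$ satisfies Axiom M and has a hyperbolic ergodic measure. Then there is $\eta>0$ such that every ergodic measure with $h(\mu)>\htop(f)-\eta$ satisfies $\lvert\chi(\mu)\rvert>\eta$.
\end{mtheorem}

Results of this type are known for compact center leaves~\cite{RRTU,TY,DGR2,GTY} and for diffeomorphisms of flow type~\cite{BFT,CP}. They rest on a center foliation and on versions of the invariance principle. In particular, we claim no novelty for Theorem~\ref{t.gap} in case (S). In case (D) the question was left open even for $\mathrm{BM}^1$ by D\'iaz, Gelfert, and Zhang~\cite[Section 2.2]{DGZ}, who single out the dynamically incoherent examples of~\cite{BGHP}. Theorem~\ref{t.gap} shows that all ergodic measures of maximal entropy in this class are hyperbolic. Moreover, by the Main Theorem of~\cite{DGZ}, the entropy of the set of points with zero exponent is the limit as $\alpha\to0$, $\alpha\neq0$, of $\sup\{h(\mu):\mu\text{ ergodic},\,\chi(\mu)=\alpha\}$. Hence it is smaller than $\htop(f)$ for every $f\in\mathrm{BM}^1$, which answers another question raised there.

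For measures that can be approached from both sides, the gain of entropy is linear in the distance, with a uniform slope.

\begin{mcorollary}\label{c.linear}
Let $f$ and $\eta$ be as in Theorem~\ref{t.gap} and let $\mu$ be a nonhyperbolic ergodic measure. Assume that $\mu$ is neither topologically expanding nor topologically contracting, or that $f$ has Properties SH$^s$ and SH$^u$.

Then for every $t\in(0,1)$ there is a horseshoe $\Gamma$ with
\[
D(\Gamma,\mu)<t\quad\text{and}\quad\htop(f,\Gamma)>h(\mu)+\eta t/2 .
\]
In case {\rm(S)} there is such a horseshoe of each type.
\end{mcorollary}

The paper is organized as follows. Section~\ref{s.setting} lists the geometric facts that we use, and Section~\ref{s.tools} collects some standard tools. In Section~\ref{s.skeletons} we modify the skeletons of~\cite{DGR} so that they can be glued with bounded gaps. Topologically expanding measures need a separate construction, given in Section~\ref{s.expanding}. In Section~\ref{s.growth} we show that strong leaves of maximal growth rate grow purely exponentially, and in Section~\ref{s.large} we use this to study measures of large entropy. The main results are proved in Section~\ref{s.proofs}, and Section~\ref{s.examples} contains examples.

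Several ideas come from elsewhere. Gluing along unstable leaves, and counting by specification on a subfamily of orbit segments, follow Bowen~\cite{Bow} and Climenhaga and Thompson~\cite{CT}. Sorting center behavior by topological type is in the spirit of Crovisier's central models~\cite{Cro}. The comparison of stable and unstable entropies in Section~\ref{s.large} is a finite-time version of the strategy of~\cite{TY,BFT}.

\section{The minimal setting}\label{s.setting}

\subsection{Standing notation}

We write
\[
S_n(x)=\sum_{j=0}^{n-1}\varphi(f^jx),\qquad
\cE_n(x)=\frac1n\sum_{j=0}^{n-1}\delta_{f^jx}.
\]
The strong unstable leaf of $x$ is $W^u(x)$, its leaf metric is $d^u$, and $W^u_a(x)$ is the closed ball of radius $a$ in it. We put $W^u_a(A)=\bigcup_{x\in A}W^u_a(x)$, and we call $W^u$ \emph{minimal} if all its leaves are dense. The same notation is used for stable leaves. In case (D) the metric is an adapted one. By Peano's theorem, arbitrarily long center curves issue from each point in both directions. They need not be unique.

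In case (S), let $\bS^1=\bR/\bZ$ and
\[
d\big((\xi,x),(\xi',x')\big)=\max\big\{5^{-\min\{\lvert i\rvert:\xi_i\ne\xi'_i\}},\lvert x-x'\rvert\big\}.
\]
Two points lie in the same unstable leaf if $\xi_i=\xi_i'$ for all sufficiently negative $i$ and their backward iterates eventually have equal fiber coordinates. Then $d^u=5^{-\min\{i:\xi_i\ne\xi'_i\}}$. Stable leaves are defined symmetrically, with $d^s=5^{\max\{i:\xi_i\ne\xi'_i\}}$. For a word $w$ of length $\lvert w\rvert$, we write $f_w$ for the corresponding composition of fiber maps.

A subset of a leaf is \emph{$a$-separated} if its points are at leaf distance greater than $a$ from each other. A subset of $X$ is \emph{$(n,\sigma)$-separated} if any two of its points satisfy $d(f^jy,f^jy')>\sigma$ for some $0\le j<n$. Every statement has a \emph{dual}, obtained by replacing $f$ by $f^{-1}$ and exchanging $s$ and $u$.

\subsection{Local geometry}

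There are constants $\lambda\in(0,1)$, $r,c_0\in(0,1/4)$, and $\Delta>0$ for which the following facts and their duals hold. They are checked in the Appendix.
\begin{itemize}
\item[(G1)] We have $d\le d^u$, and $f^{-1}$ contracts $d^u$ by the factor $\lambda$. If $d^u(y,z)\le2r$ and $d(f^jy,f^jz)\le r$ for $0\le j\le n$, then $d^u(f^ny,f^nz)\le2d(f^ny,f^nz)$.
\item[(G2)] The balls $W^u_b(x)$ are compact and depend continuously on $x$. The cardinality of an $a$-separated subset of $W^u_b(x)$ is bounded in terms of $a$ and $b$. For $t\le1$, the space $X$ is covered by $O(t^{-\Delta})$ balls of radius $t$.
\item[(G3)] If $\gamma$ is a center curve of length $t\le r$ and $y$ is within $c_0t$ of its midpoint, then $W^u_t(y)$ meets $W^s_t(\gamma)$.
\item[(G4)] If a center curve of length $t\in(0,r]$ has endpoints $x,x'$, and $d(x,y)\le c_0t$ and $d(x',y')\le c_0t$, then $y'\notin W^u_{2r}(y)$.
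\item[(G5)] There are infinitely many points $q$ for which the sets $W^s_r(W^u_r(q))$ are pairwise disjoint.
\end{itemize}
By (G2), an $a$-separated set contains a $b$-separated subset whose relative size is bounded below in terms of $a$ and $b$. We call this \emph{thinning}.

\subsection{Consequences of minimality}

\begin{lemma}[Gluing]\label{l.glue}
Assume that $W^u$ is minimal and let $\rho\in(0,r]$. There are $R\ge1$ and an integer $\tau\ge1$ with the following properties.
\begin{itemize}
\item[(a)] $W^u_R(x)$ meets $W^s_\rho(\gamma)$ for every $x\in X$ and every center curve with $\lvert\gamma\rvert\ge\rho$.
\item[(b)] Given center curves $\gamma_1,\dots,\gamma_m$ of length at least $\rho$ and integers $n_i\ge0$, put $t_i=\sum_{l<i}(n_l+\tau)$. There are $z\in X$ and $g_i\in\gamma_i$ such that
\[
d(f^{t_i+j}z,f^jg_i)\le2\rho\qquad(1\le i\le m,\ 0\le j\le n_i).
\]
\end{itemize}
If instead $W^s$ is minimal, then {\rm(b)} holds with $f^{j-n_i}g_i$ in place of $f^jg_i$.
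\end{lemma}

\begin{proof}
By minimality and compactness, all unstable balls of some fixed large radius are $c_0\rho$-dense. So (a) follows from (G3).

Take $\tau$ with $R\lambda^\tau/(1-\lambda)\le\rho$. Start with $z_1=g_1\in\gamma_1$. By (a), choose inductively $z_i$ and $g_i\in\gamma_i$ with $f^{t_i}z_i\in W^u_R(f^{t_i}z_{i-1})\cap W^s_\rho(g_i)$. For $t\le t_i+n_i$ we have
\[
d(f^tz_m,f^tz_i)\le\sum_{l>i}R\lambda^{t_l-t}\le\rho .
\]
Hence $z=z_m$ satisfies (b). The last assertion is the dual of (b), with the curves taken in reverse order.
\end{proof}

The next lemma translates Axiom M in case (S). See~\cite{BC} for a systematic study of this question.

\begin{lemma}\label{l.ifs}
In case {\rm(S)}, assume Axiom M, and that some orientation preserving composition $f_w\ne\mathrm{id}$ has a fixed point. Then $W^u$ and $W^s$ are minimal.
\end{lemma}

\begin{proof}
Let $U$ be a component of the complement of the fixed points of $f_w$. On $U$ the forward iterates of $f_w$ converge to a fixed point $p$. The backward iterates converge too, so by symmetry it suffices to treat $W^u$.

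For $j\in\bZ/\lvert w\rvert\bZ$ let $K_j$ be the closure of $\{f_v(p):\lvert v\rvert\equiv j\}$. These sets cover $\bS^1$, and $f_v(K_j)\subset K_{j+\lvert v\rvert}$. If $p\in K_j$, then $K_i\subset K_{i+j}$ for all $i$, so $j$ is a period of the cyclic sequence $(K_i)$. Suppose that $x\in K_i\cap K_j$, and choose $v$ with $f_v(x)\in U$. Iterating $f_w$ gives $p\in K_{i+\lvert v\rvert}\cap K_{j+\lvert v\rvert}$. Thus $i-j$ is a period and $K_i=K_j$. As $\bS^1$ is connected, every $K_j$ equals $\bS^1$.

Let $I$ be an open interval. In each residue class of lengths, fix a word that maps a neighborhood of $p$ into $I$. Given $x$, send it into $U$, apply $f_w$ many times, and finish with one of these words. So for every large $n$ some word of length $n$ maps $x$ into $I$. The threshold for $n$ is locally uniform in $x$, hence uniform. Now $W^u(z)$ contains the image under $f^n$ of every point obtained from $f^{-n}z$ by changing symbols of nonnegative index. Therefore it meets every product of a cylinder with an open interval.
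\end{proof}

A hyperbolic ergodic measure yields a hyperbolic periodic point by Lemma~\ref{l.katok} below. So under the assumptions of Theorem~\ref{t.gap}, both $W^u$ and $W^s$ are minimal in both settings.

\begin{lemma}\label{l.old}
Transitive step skew-products satisfying Axioms CEC$\pm$ and Acc$\pm$ of~\cite{DGR}, and diffeomorphisms in $\mathrm{BM}^1$, satisfy Axiom M and have Properties SH$^s$ and SH$^u$. They have ergodic measures with exponents of both signs.
\end{lemma}

\begin{proof}
By~\cite[Lemma 2.3]{DGR}, the axioms hold for every small interval. So the forward images of any open interval cover the circle, and so do the backward images. This is Axiom M. Also, CEC$+$ gives for each $x$ a word with $\lvert f_w'(x)\rvert>1$. By compactness, finitely many words suffice, with derivative uniformly larger than $1$. Concatenating them gives SH$^u$.

For $f\in\mathrm{BM}^1$, by minimality every unstable ball of some fixed radius contains a disk in the superposition region of the center-expanding blender-horseshoe. Such a disk meets the local stable manifold of the blender-horseshoe (see~\cite[Section 2]{DGS}), and this gives SH$^u$.

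Property SH$^s$ is dual. Limits of the empirical measures along the orbit segments given by these two properties have exponents of both signs, and so do some of their ergodic components.
\end{proof}

\section{General tools}\label{s.tools}

\subsection{Approximation of ergodic measures}

We quote Katok's theorem in the $C^1$ dominated setting.

\begin{lemma}\label{l.katok}
Let $\omega$ be a hyperbolic ergodic measure, $0\le h\le h(\omega)$, and $\varepsilon>0$. There is a horseshoe $\Gamma$, of the type given by the sign of $\chi(\omega)$, with $D(\Gamma,\omega)<\varepsilon$ and $\lvert\htop(f,\Gamma)-h\rvert<\varepsilon$.
\end{lemma}

For $h=h(\omega)$ see~\cite[Theorem 1]{Gel} and, for zero entropy, \cite[Proposition 1.4]{Cro}. Smaller values follow because the entropies of the horseshoes contained in $\Gamma$ are dense in $[0,\htop(f,\Gamma)]$. These results are local. They apply in case (S) after realizing the shift as a sufficiently hyperbolic affine horseshoe, as in~\cite[Section 7.3]{DGR}.

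\begin{lemma}[Typical segments]\label{l.typical}
Let $\mu$ be ergodic and $\theta>0$. There is $\sigma>0$ with the following property. If $A_n$ are measurable sets with $\mu(\limsup A_n)>0$, then for infinitely many $n$ there is an $(n,\sigma)$-separated set $Y\subset f^{-n}A_n$ such that $\#Y\ge e^{n(h(\mu)-\theta)}$ and every $y\in Y$ satisfies
\begin{equation}\label{e.typical}
D(\cE_n(y),\mu)\le\theta,\qquad \lvert S_j(y)-j\chi(\mu)\rvert\le\theta n\quad(0\le j\le n).
\end{equation}
\end{lemma}

\begin{proof}
The lower local entropy of $\mu$ for $f^{-1}$ at a fixed scale $\sigma$ is monotone along orbits, hence constant almost everywhere. By the Brin--Katok theorem~\cite{BK} it exceeds $h(\mu)-\theta/2$ if $\sigma$ is small. Let $G_n$ be the set of $x$ such that $y=f^{-n}x$ satisfies~\eqref{e.typical} and the closed $(n,\sigma)$-Bowen ball of $y$ has measure at most $e^{-n(h(\mu)-\theta/2)}$. By the choice of $\sigma$ and the Birkhoff theorem for $f^{-1}$, almost every $x$ lies in $G_n$ for all large $n$.

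The Borel--Cantelli lemma gives $\sum_n\mu(A_n\cap G_n)=\infty$. Hence $\mu(A_n\cap G_n)\ge n^{-2}$ for infinitely many $n$. For large such $n$, take a maximal $(n,\sigma)$-separated subset of $f^{-n}(A_n\cap G_n)$.
\end{proof}

\begin{lemma}[Coding]\label{l.code}
Let $N\ge1$ and let $Z_1,\dots,Z_P$ be pairwise disjoint compact sets such that $\bigcap_{l=0}^mf^{-lN}Z_{i_l}\ne\emptyset$ for every finite word $i_0\dots i_m$. Suppose that $D(\cE_N(z),\mu)\le\varepsilon$ for all $z\in\bigcup Z_i$. Then there is an ergodic measure $\omega$ with $D(\omega,\mu)\le\varepsilon$ and $h(\omega)\ge N^{-1}\log P$.
\end{lemma}

\begin{proof}
The maximal $f^N$-invariant subset of $\bigcup Z_i$ factors onto the full shift on $P$ symbols. Lift the uniform Bernoulli measure to an $f^N$-ergodic measure $\omega_0$. Then $\omega=\int\cE_N(z)\,d\omega_0(z)$ is as required, since $D$ is convex.
\end{proof}

\subsection{Distortion}

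For $\theta>0$ fix $\delta(\theta)\in(0,r/8]$ such that $\lvert\varphi(x)-\varphi(y)\rvert\le\theta$ whenever $d(x,y)\le\delta(\theta)$. Given $L\ge0$, consider the condition
\begin{equation}\label{e.L}
S_j(y)+j\theta\le L\qquad(0\le j\le n).
\end{equation}

\begin{lemma}\label{l.dist}
Let $\delta\le\delta(\theta)$. If $y$ satisfies~\eqref{e.L}, then every center curve $\gamma\ni y$ with $\lvert\gamma\rvert\le\delta e^{-L}$ satisfies $\lvert f^j\gamma\rvert\le\lvert\gamma\rvert e^{S_j(y)+j\theta}\le\delta$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
If $\lvert f^i\gamma\rvert\le\delta$ for all $i<j$, then $S_j\le S_j(y)+j\theta$ on $\gamma$. Since $\lvert f^j\gamma\rvert=\int_\gamma e^{S_j}$, the claim follows by induction.
\end{proof}

\begin{lemma}[Projection to one leaf]\label{l.project}
Let $\delta\le\delta(\theta)$ and let $(y_i)_{i\in I}$ be a finite family of points satisfying~\eqref{e.L}. There are $I'\subset I$ with $\#I'\ge c\,e^{-\Delta L}\#I$, where $c>0$ depends only on $\delta$, a point $x_0$, and points $\hat y_i\in W^u_\delta(x_0)$, $i\in I'$, such that:
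\begin{itemize}
\item[(a)] $d(f^j\hat y_i,f^jy_i)\le2\delta$ for $0\le j\le n$;
\item[(b)] if $k\le n$ and $d(f^jy_i,f^jy_{i'})\le r/2$ for $0\le j\le k$, then $d^u(f^k\hat y_i,f^k\hat y_{i'})\le2r$;
\item[(c)] if the family is $(n,5\delta)$-separated, then the points $f^n\hat y_i$ are $2r$-separated.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=\delta e^{-L}$. By (G2), some ball $B(x_0,c_0t)$ contains a proportion at least $c\,e^{-\Delta L}$ of the family. For these indices take a center curve $\gamma_i$ of length $t$ with midpoint $y_i$. By (G3) there is $\hat y_i\in W^u_t(x_0)\cap W^s_t(\gamma_i)$. Lemma~\ref{l.dist} gives (a), and (G1) gives (b). In the situation of (c), the points $f^n\hat y_i$ are $\delta$-separated by (a) and (G1), and it remains to thin them.
\end{proof}

\section{Stable skeletons}\label{s.skeletons}

\begin{definition}[Stable segments]
Let $0<\rho\le\delta$. The orbit segment $(y,n)$ is \emph{$(\rho,\delta)$-stable} if $y$ lies on a center curve $\gamma$ with $\lvert\gamma\rvert\ge\rho$ and $\lvert f^j\gamma\rvert\le\delta$ for $0\le j\le n$.
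\end{definition}

The point $y$ may be an endpoint of $\gamma$. By the Arzel\`a--Ascoli theorem, the set of such points $y$ is closed. For the same reason the functions $\ell_n(\cdot,t)$ are upper semicontinuous, hence measurable.

\begin{definition}[Stable skeleton property]
An ergodic measure $\mu$ has the \emph{stable skeleton property} if for every $\theta>0$ there is $\sigma>0$ such that for every $\delta>0$ there is $\rho\in(0,\delta]$ with the following property. For infinitely many $n$ there is an $(n,\sigma)$-separated set $Y$ (a \emph{skeleton}) such that
\begin{itemize}
\item[(i)] $\#Y\ge e^{n(h(\mu)-\theta)}$,
\item[(ii)] $D(\cE_n(y),\mu)\le\theta$ for every $y\in Y$,
\item[(iii)] $(y,n)$ is $(\rho,\delta)$-stable for every $y\in Y$.
\end{itemize}
\end{definition}

What matters is that $\rho$ does not depend on $n$. It is enough to check the property for small $\delta$.

\subsection{Horseshoes built on skeletons}

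\begin{proposition}\label{p.horseshoe}
Assume that $W^u$ is minimal. Let $\mu,\nu$ be ergodic measures with the stable skeleton property, $\chi(\mu)\le0$, and $\chi(\nu)<0$. Then $\mu_t=(1-t)\mu+t\nu$ is approximated by contracting horseshoes for every $t\in[0,1]$.
\end{proposition}

\begin{proof}
As $\mu_t$ and $h(\mu_t)$ are continuous in $t$, we may assume that $0<t<1$. Then $\chi(\mu_t)<0$. Given $\theta>0$, choose $\sigma$, then $\delta<\min\{\sigma/6,\theta,r\}$, and then $\rho$, all valid for both measures. Let $\tau$ be given by Lemma~\ref{l.glue}. Take skeletons $Y$ for $\mu$ and $Y'$ for $\nu$, of lengths $n,n'\ge\tau/\theta$. Choose integers $p,p'\ge1$ with
\[
\Big\lvert\frac{p'n'}{pn+p'n'}-t\Big\rvert\le\theta,
\quad\text{and put}\quad N=p(n+\tau)+p'(n'+\tau).
\]

An element $(y_i)$ of $Y^p\times(Y')^{p'}$ is a list of segments of lengths $n_i\in\{n,n'\}$. With $t_i$ as in Lemma~\ref{l.glue}, associate to it the compact set of all $z$ such that $d(f^{t_i+j}z,f^jy_i)\le3\delta$ for all $i$ and $0\le j\le n_i$. These sets are pairwise disjoint because $6\delta<\sigma$. On them we have $D(\cE_N(z),\mu_t)\le6\theta$. Lemma~\ref{l.glue}(b), applied to the curves from (iii), shows that they can be visited in any order at the multiples of $N$.

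Lemma~\ref{l.code} now gives an ergodic measure $\omega$ with $D(\omega,\mu_t)\le6\theta$ and
\[
h(\omega)\ge\frac{pn(h(\mu)-\theta)+p'n'(h(\nu)-\theta)}{N}\ge h(\mu_t)-O(\theta).
\]
For small $\theta$ we have $\chi(\omega)<0$, and Lemma~\ref{l.katok} finishes the proof.
\end{proof}

\subsection{Existence of stable skeletons}

\begin{lemma}\label{l.notboth}
No ergodic measure is both topologically expanding and topologically contracting. An ergodic measure with negative exponent is topologically contracting.
\end{lemma}

\begin{proof}
Suppose that $\mu$ is both. Then there are $t>0$, $n_0$, and a set $A$ of positive measure such that $\lvert f^{\pm n}\gamma\rvert\le t/2$ whenever $n\ge n_0$ and $\gamma$ is a center curve of length at most $t$ that meets $A$. Take $x\in A$ and $n\ge n_0$ with $f^nx\in A$, and a center curve $\gamma\ni x$ of length $t$. Then $\lvert f^n\gamma\rvert\le t/2$. Hence $t=\lvert f^{-n}(f^n\gamma)\rvert\le t/2$, which is absurd.

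If $\chi(\mu)<0$, put $\theta=\lvert\chi(\mu)\rvert/2$. Then $S_j(x)+j\theta\to-\infty$ almost everywhere, and Lemma~\ref{l.dist} applies.
\end{proof}

\begin{proposition}\label{p.skeleton}
An ergodic measure that is not topologically expanding has the stable skeleton property.
\end{proposition}

\begin{proof}
Fix $\delta>0$, and let $A_n(\rho)$ be the set of $x$ such that $(f^{-n}x,n)$ is $(\rho,\delta)$-stable. By Lemma~\ref{l.typical}, it suffices to find $\rho$ with $\mu(\limsup_nA_n(\rho))>0$. Suppose that there is none. Then almost every $x$ lies, for each integer $i\ge1$, in only finitely many of the sets $A_n(\delta/i)$.

For such an $x$ choose $n_0$ with $x\notin A_n(\delta)$ for $n>n_0$. Then choose $t>0$ with $\ell_n(x,t)\le\delta$ for $0\le n\le n_0$. Let $\gamma\ni x$ be a center curve with $\lvert\gamma\rvert\le t$. Suppose that there is a first $n$ with $\lvert f^{-n}\gamma\rvert>\delta$. Then $n>n_0$, and a subcurve of $f^{-n}\gamma$ of length $\delta$ containing $f^{-n}x$ shows that $x\in A_n(\delta)$, a contradiction.

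So all backward iterates of $\gamma$ have length at most $\delta$. It follows that $\lvert f^{-n}\gamma\rvert<\delta/i$ whenever $x\notin A_n(\delta/i)$. Hence $\ell_n(x,t)\to0$, and $\mu$ is topologically expanding, contrary to the hypothesis.
\end{proof}

\begin{proposition}\label{p.SH}
If $f$ has Property SH$^s$, then every nonhyperbolic ergodic measure has the stable skeleton property.
\end{proposition}

\begin{proof}
Let $\theta\le\kappa/2$ be small. Let $\sigma$ and $Y$ be given by Lemma~\ref{l.typical} with $A_n=X$ and $n$ large, and let $\delta\le\min\{\delta(\theta),\theta,\sigma/4\}$. Applying SH$^s$ at a fixed backward iterate of $x$, we may require $y\in W^s_\delta(x)$ in that property, at the cost of a larger constant $C$.

Put $m=\lceil8\theta n/\kappa\rceil$. For $x\in Y$ take such a point $y$, and let $l\in[0,m]$ minimize $b(l)=S_l(f^{-l}y)+l\theta$. Then $b(l)\le C-\kappa m/2$. For $0\le j\le l$ and $0\le i\le n$ we get
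\begin{align*}
S_j(f^{-l}y)+j\theta&=b(l)-b(l-j)\le0,\\
S_{l+i}(f^{-l}y)+(l+i)\theta&=b(l)+S_i(y)+i\theta\le C-\kappa m/2+3\theta n\le0,
\end{align*}
if $n$ is large. By Lemma~\ref{l.dist}, the segment $(f^{-l}y,l+n)$ is $(\delta,\delta)$-stable.

At least $\#Y/(m+1)$ points of $Y$ share the same $l$. The corresponding points $f^{-l}y$ are $(l+n,\sigma/2)$-separated. Since $l=O(\theta n)$, they satisfy (i) and (ii) with $O(\theta)$ in place of $\theta$.
\end{proof}

\section{Topologically expanding measures}\label{s.expanding}

\begin{proposition}\label{p.expanding}
Assume that $W^s$ is minimal, and let $\mu$ be a nonhyperbolic ergodic measure that is topologically expanding. Then
\begin{itemize}
\item[(a)] every neighborhood of $\mu$ contains an ergodic measure with entropy larger than $h(\mu)$;
\item[(b)] $f$ has an ergodic measure with positive exponent.
\end{itemize}
\end{proposition}

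The proof occupies this section. We cut a typical orbit segment at a sparse set of times, move a definite distance in the center direction at each cut, and glue the pieces again. The cutting times can be recovered from the new orbit, so choosing them produces entropy.

\subsection{Choosing quantifiers}

Fix $\varepsilon\in(0,r/8]$. There is $t\in(0,\varepsilon]$ such that $\sup_{j\ge0}\ell_j(x,t)\le\varepsilon$ and $\ell_j(x,t)\to0$ on a set of positive measure. Put $\rho=c_0t/16$, and let $\tau$ be given by the last assertion of Lemma~\ref{l.glue}. Choose $N\ge1$ and a set $A$ of positive measure such that for $x\in A$
\begin{equation}\label{e.A}
\ell_j(x,t)\le\varepsilon\quad(j\ge0),\qquad \ell_j(x,t)\le\rho\quad(j\ge N).
\end{equation}
Almost every point of $A$ returns to $A$ with positive frequency under $f^{-N}$. So there are $\alpha>0$ and $A'\subset A$ of positive measure such that, for all large $n$ and all $x\in A'$, at least $\alpha n$ multiples $j\in(0,n)$ of $N$ satisfy $f^{-j}x\in A$.

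Partition $X$ into $J$ sets of diameter at most $r/2$. Choose $\beta>0$ and then $\theta\in(0,\varepsilon)$ so that
\begin{equation}\label{e.beta}
\beta\tau\le\varepsilon,\qquad
\log\frac\alpha\beta\ge1+\tau\max\{h(\mu),\log J\},\qquad
(1+3\Delta)\theta<\beta .
\end{equation}
Let $\sigma$ be given by Lemma~\ref{l.typical} and put $\delta=\min\{\delta(\theta),\rho,\sigma/5\}$. Apply that lemma with $A_n=A'$, and then Lemma~\ref{l.project} with $L=2\theta n$. For arbitrarily large $n$ we obtain a set $Y\subset f^{-n}A'$ satisfying~\eqref{e.typical} and
\[
\#Y\ge c\,e^{n(h(\mu)-(1+2\Delta)\theta)},
\]
together with points $\hat y$, $y\in Y$, as in Lemma~\ref{l.project}. Put $m=\lfloor\beta n\rfloor$ and $n'=n+(m+1)\tau$.

\subsection{Marked segments}

A \emph{marking} of $y\in Y$ is a set $K=\{k_1<\dots<k_m\}\subset(0,n)$ with $k_i\equiv n\pmod N$ and $f^{k_i}y\in A$. Each $y$ has at least $\binom{\lceil\alpha n\rceil}{m}\ge(\alpha/\beta)^m$ markings. We put $k_0=0$ and $k_{m+1}=n$.

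For $x\in A$ fix a center curve of length $t$ starting at $x$, and let $\gamma^*(x)$ be its half away from $x$. Let $Z(y,K)$ be the compact set of all $z$ for which there are $g_i\in\gamma^*(f^{k_i}y)$, $1\le i\le m+1$, with
\[
d(f^{j+(i-1)\tau}z,f^{j-k_i}g_i)\le2\rho\qquad(k_{i-1}\le j\le k_i).
\]
By Lemma~\ref{l.glue}, these sets are nonempty and can be visited in any order at the multiples of $n'$.

For $z\in Z(y,K)$ write $z[0]=z$, and $z[j]=f^{j+(i-1)\tau}z$ for $k_{i-1}<j\le k_i$. The $m\tau$ times in $[0,n+m\tau]$ that this notation skips are the \emph{gap times}. By~\eqref{e.A},
\begin{equation}\label{e.follow}
\begin{aligned}
d(z[j],f^jy)&\le2\varepsilon&&\text{for }0\le j\le n,\\
d(z[k],\gamma^*(f^ky))&\le2\rho&&\text{for }k\in K,\\
d(z[k],f^ky)&\le3\rho&&\text{for }k\in(0,n)\setminus K\text{ with }k\equiv n\ (\mathrm{mod}\ N).
\end{aligned}
\end{equation}
Since $c_0t/2=8\rho$, property (G4) gives, for every $x\in A$,
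\begin{equation}\label{e.apart}
d(p,x)\le8\rho\ \text{ and }\ d(p',\gamma^*(x))\le8\rho
\quad\Longrightarrow\quad p'\notin W^u_{2r}(p).
\end{equation}

\subsection{Controlling entropy -- Proof of Proposition~\ref{p.expanding}(a)}

We claim that the sets $Z(y,K)$ are pairwise disjoint. Let $z\in Z(y,K)\cap Z(y',K')$. If $K=K'$, then by~\eqref{e.follow} the orbits of $y$ and $y'$ are $r/2$-close up to time $n$. So $y=y'$ by Lemma~\ref{l.project}(b) and (c).

Otherwise, let $k$ be the least element of the symmetric difference of $K$ and $K'$, say $k\in K$. For $j\le k$, the point $z[j]$ is the same for both markings. So the orbits of $y$ and $y'$ are $r/2$-close up to time $k$, and $d^u(f^k\hat y,f^k\hat y')\le2r$. But $f^k\hat y$ is within $2\rho$ of $f^ky$. By~\eqref{e.follow}, the point $f^k\hat y'$ is within $5\rho$ of $z[k]$, hence within $7\rho$ of $\gamma^*(f^ky)$. This contradicts~\eqref{e.apart} and proves the claim.

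For large $n$ we have $D(\cE_{n'}(z),\mu)\le5\varepsilon$ on all these sets. Lemma~\ref{l.code} gives an ergodic measure $\omega$ with $D(\omega,\mu)\le5\varepsilon$ and, by~\eqref{e.beta},
\[
h(\omega)\ge\frac{\log\#Y+m\log(\alpha/\beta)}{n'}
\ge h(\mu)+\frac{\beta-(1+2\Delta)\theta}{1+\beta\tau}-o(1).
\]
This exceeds $h(\mu)$ when $n$ is large.\qed

\subsection{Controlling exponents -- Proof of Proposition~\ref{p.expanding}(b)}

Suppose that no invariant measure has positive exponent. Then $\limsup_jj^{-1}\max_XS_j\le0$. So for large $n$ we have $S_j(z)+j\theta\le3\theta n$ for all $z\in X$ and $0\le j\le n'$.

Fix $y\in Y$, and choose $z_K\in Z(y,K)$ for each of its markings. Record the elements of the partition that $z_K$ visits at its successive gap times. By~\eqref{e.beta}, at least $(\alpha/\beta)^mJ^{-m\tau}\ge e^m$ markings have the same record. Apply Lemma~\ref{l.project} to their points $z_K$, with time $n'$ and $L=3\theta n$. For large $n$ it retains at least $c\,e^{m-3\Delta\theta n}\ge2$ markings.

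Let $K\ne K'$ be two of them, and let $k$ be the least element of their symmetric difference, say $k\in K$. Then $z_K[k]=f^Tz_K$ and $z_{K'}[k]=f^Tz_{K'}$ with the same $T$, and the gap times before $T$ coincide. By~\eqref{e.follow} and the equality of the records, the two orbits are $r/2$-close up to time $T$. Hence $d^u(f^T\hat z_K,f^T\hat z_{K'})\le2r$. But the first of these points is within $4\rho$ of $\gamma^*(f^ky)$, and the second is within $5\rho$ of $f^ky$. This contradicts~\eqref{e.apart}.\qed

\section{Growth of the strong leaves}\label{s.growth}

In this section and the next we assume that $W^u$ and $W^s$ are minimal and that $\lambda\le1/5$. We write $h=\htop(f)$. The letters $c,C$ denote positive constants that depend only on $f$ and may change from line to line.

Let $N_n(x)$ be the largest cardinality of a $2r$-separated subset of $f^nW^u_r(x)$. Put $\overline N_n=\sup_xN_n(x)$ and $\underline N_n=\inf_xN_n(x)$. By (G1), the preimage of such a subset under $f^n$ is $(n+1,r)$-separated. Hence
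\begin{equation}\label{e.rate}
\limsup_{n\to\infty}\frac1n\log\overline N_n\le h .
\end{equation}

\begin{proposition}\label{p.growth}
We have $\overline N_n\le Ce^{nh}$ for all $n$. If equality holds in~\eqref{e.rate}, then also $\underline N_n\ge ce^{nh}$ for all $n$.
\end{proposition}

A homogeneous growth condition serves as a hypothesis for the construction of Margulis measures in~\cite{BSYY}. We deduce our estimate from minimality, by splitting each orbit segment into a stable final part and an initial part taken from a summable family. Fix
\[
\delta=r/8,\qquad\rho=c_0\delta/8,
\]
and let $R$ satisfy Lemma~\ref{l.glue}(a) and its dual.

\subsection{Counting stable segments}

Define $N_n^*$ like $\overline N_n$, but using only points $f^ny$ for which $(y,n)$ is $(\rho,\delta)$-stable.

\begin{lemma}\label{l.count}
There is $\tau\ge1$ such that $cN^*_n\le\underline N_{n+\tau}\le Ce^{nh}$ for all $n\geq0$.
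\end{lemma}

\begin{proof}
Take $\tau$ with $\lambda^\tau R\le r$. Let $f^nY$ be a set realizing $N_n^*$, and let $\gamma_y$, $y\in Y$, be the curves that witness stability. Given any $x$, choose $w_y\in W^u_R(f^\tau x)\cap W^s_\rho(\gamma_y)$. The orbits of $w_y$ and $y$ are $2\delta$-close up to time $n$. As $Y$ is $(n+1,r)$-separated, the points $f^nw_y\in f^{n+\tau}W^u_r(x)$ are $r/2$-separated. Thinning gives the first inequality.

Next, $f^nW^u_r(fx)$ contains a $4r$-separated set of cardinality at least $c\underline N_n$. The leaf balls of radius $r$ around its points lie in $f^{n+1}W^u_r(x)$ and are more than $2r$ apart. Thus $\underline N_{n+l+1}\ge c\underline N_n\underline N_l$ for all $l$. Iterating and using~\eqref{e.rate}, we get $c\underline N_n\le e^{(n+1)h}$.
\end{proof}

\subsection{Peaks}

Fix $x\in X$. A \emph{peak} is a pair $(\gamma,k)$, where $k\ge0$ and $\gamma$ is a center curve starting at a point $y\in W^u_r(x)$, such that
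\[
\lvert f^j\gamma\rvert\le\delta\quad(0\le j\le k),\qquad\lvert f^k\gamma\rvert=\delta .
\]
Let $\gamma^*$ be the half of $f^k\gamma$ away from $f^ky$, and put $Q(\gamma,k)=f^{-k}W^u_\rho(\gamma^*)$. Two peaks \emph{overlap} if their sets $Q$ contain points $w,w'$, respectively, with $w'\in W^s_\rho(w)$. In particular, every peak overlaps itself.

\begin{lemma}\label{l.kraft}
If the peaks $(\gamma_i,k_i)$ are pairwise nonoverlapping, then $\sum_ie^{-k_ih}\le C$.
\end{lemma}

\begin{proof}
We may assume that the family is finite. Put $R_l=R\sum_{0\le j<l}\lambda^j$ and $V_l=f^{-l}W^s_{R_l}(x)$. Let $b_l\ge1$ be the largest cardinality of a $\rho$-separated subset of $V_l$. By (G2) and the dual of~\eqref{e.rate}, the series $B(p)=\sum_{l\ge0}b_le^{-pl}$ converges for every $p>h$.

Fix $l$. For each $i$ with $n=l-k_i-1\ge0$, take a $3R$-separated subset of $V_n$ of cardinality at least $cb_n$. For each of its points $v$ choose $w\in W^s_R(v)\cap W^u_\rho(\gamma_i^*)$. Then $d^s(f^nw,x)\le R_n+\lambda^nR\le R_l$, so $f^{-k_i-1}w\in V_l$.

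All the points of $V_l$ obtained in this way are $\rho$-separated. For the same $i$ this follows from the separation of the points $v$. For different $i$ it holds because $f^{-k_i}w\in Q(\gamma_i,k_i)$ and the peaks do not overlap. Therefore
\[
b_l\ge c\sum_{i:\,k_i<l}b_{l-k_i-1},
\quad\text{and so}\quad
B(p)\ge c\,B(p)\sum_ie^{-p(k_i+1)} .
\]
Divide by $B(p)$ and let $p$ decrease to $h$.
\end{proof}

Choose a maximal family of pairwise nonoverlapping peaks with $k=0$. Enlarge it to a maximal such family with $k\le1$, then with $k\le2$, and so on. We obtain pairwise nonoverlapping peaks $(\gamma_i,k_i)$, with starting points $y_i$, such that every peak $(\gamma,k)$ overlaps one of them with $k_i\le k$.

\begin{lemma}\label{l.split}
For every $n\geq0$ we have $N_n(x)\le\sum_{i:\,k_i\le n}N^*_{n-k_i}$.
\end{lemma}

\begin{proof}
Let $y\in W^u_r(x)$. It suffices to find $i$ with $k_i\le n$ such that $f^{k_i}y\in W^u_r(f^{k_i}y_i)$ and the segment $(f^{k_i}y,n-k_i)$ is $(\rho,\delta)$-stable.

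Extend a center curve $\gamma$ from $y$ until $\max_{0\le j\le n}\lvert f^j\gamma\rvert=\delta$, and let $k$ attain this maximum. Then $(\gamma,k)$ is a peak. So there are $i$ with $k_i\le k$ and points $w\in Q(\gamma,k)$, $w'\in Q(\gamma_i,k_i)$ with $d^s(w,w')\le\rho$. For $0\le j\le k_i$ we have
\[
d(f^jy,f^jw)\le\lvert f^j\gamma\rvert+\rho,\qquad
d(f^jw,f^jw')\le\rho,\qquad
d(f^jw',f^jy_i)\le\delta+\rho .
\]
Hence $d(f^jy,f^jy_i)\le2\delta+3\rho\le r/2$, and (G1) gives $f^{k_i}y\in W^u_r(f^{k_i}y_i)$.

The point $f^{k_i}w'$ is within $\rho$ of some $g\in\gamma_i^*$. Thus $d(f^{k_i}y,g)\le\lvert f^{k_i}\gamma\rvert+3\rho$. On the other hand, $g$ is joined to $f^{k_i}y_i$ by a center curve of length between $\delta/2$ and $\delta$. So (G4) gives $d(f^{k_i}y,g)>c_0\delta/2=4\rho$. Therefore $\lvert f^{k_i}\gamma\rvert>\rho$, and the curve $f^{k_i}\gamma$ witnesses the required stability.
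\end{proof}

\subsection{Proof of Proposition~\ref{p.growth}}

The upper bound follows from Lemmas~\ref{l.count}--\ref{l.split}. Next, $f^jW^u_r(x)$ is covered by at most $CN_j(x)$ leaf balls of radius $r$. Hence
\begin{equation}\label{e.sub}
N_n(x)\le CN_j(x)\overline N_{n-j}\le CN_j(x)e^{(n-j)h}\qquad(0\le j\le n).
\end{equation}
In particular, $C\overline N_n$ is submultiplicative. So equality in~\eqref{e.rate} implies $\overline N_n\ge ce^{nh}$ for all $n$.

Given $n$, choose $x$ with $N_n(x)=\overline N_n$. By~\eqref{e.sub} we have $N_j(x)\ge ce^{jh}$ for all $j\le n$. Lemmas~\ref{l.split} and~\ref{l.kraft} then give
\[
cn\le\sum_{j=0}^nN_j(x)e^{-jh}\le C\sum_{l=0}^nN^*_le^{-lh}.
\]
Thus $N^*_l\ge ce^{lh}$ for infinitely many $l$. By Lemma~\ref{l.count}, $\underline N_n\ge ce^{nh}$ for infinitely many $n$. Using~\eqref{e.sub} with these $n$, we get $N_j(x)\ge ce^{jh}$ for all $x$ and $j$.\qed

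\section{Measures of large entropy}\label{s.large}

We keep the assumptions of Section~\ref{s.growth}.

\begin{definition}
An invariant measure $\mu$ is \emph{$u$-maximal} if for every $\theta>0$ and infinitely many $n$ there are $x\in X$ and $Y\subset W^u_\theta(x)$ such that $\#Y\ge e^{n(h-\theta)}$, the set $f^nY$ is $2r$-separated, and $D(\cE_n(y),\mu)\le\theta$ for all $y\in Y$. The dual notion is called \emph{$s$-maximal}.
\end{definition}

\begin{lemma}\label{l.limit}
Let $\mu_i$ be ergodic measures with $\mu_i\to\mu$, $h(\mu_i)\to h$, and $\chi(\mu_i)\to0$. Then $\mu$ is $u$-maximal and $s$-maximal.
\end{lemma}

\begin{proof}
Given $\theta$, take $i$ such that $D(\mu_i,\mu)$, $h-h(\mu_i)$, and $\lvert\chi(\mu_i)\rvert$ are at most $\theta$. Apply Lemma~\ref{l.typical} to $\mu_i$ with $A_n=X$. Then apply Lemma~\ref{l.project} with $L=3\theta n$ and $\delta=\min\{\delta(\theta),\theta,\sigma/5\}$. The projected points are as required, with $O(\theta)$ in place of $\theta$. The second assertion is dual.
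\end{proof}

\begin{proposition}\label{p.rigid}
If $f$ has a hyperbolic ergodic measure, then no invariant measure is both $u$-maximal and $s$-maximal.
\end{proposition}

\subsection{Two estimates of Gibbs type}

Put $a=r/8$.

\begin{lemma}\label{l.gibbs}
Let $\mu$ be $u$-maximal and let $l\ge2$.
\begin{itemize}
\item[(a)] Let $E$ be closed. Suppose that for every $x\in X$ there is $y\in W^u_{a/8}(x)$ with $W^u_{9a/4}(f^ly)\subset E$. Then $\mu(E)\ge ce^{-lh}$.
\item[(b)] Let $U$ be open, and suppose that $d(f^jz,f^jz')\le r$ for all $z,z'\in U$ and $0\le j\le l$. If $T$ is closed and contains $W^u_{3a}(U)$, then $\mu(U)\le Ce^{-lh}\mu(T)$.
\end{itemize}
The constants do not depend on $l$ or on the sets.
\end{lemma}

\begin{proof}
Let $\theta\le a/8$, and take a large $n$, a point $x$, and a set $Y$ as in the definition of $u$-maximality.

\smallskip\noindent\emph{A tree.} For $j\ge0$ choose a maximal $a$-separated subset $X_j$ of $W^u(f^jx)$, with $x\in X_0$. As the parent of $v\in X_{j+1}$ choose a point of $X_j$ nearest to $f^{-1}v$. For $v\in X_j$ and $v'\in X_{j+i}$ we claim that
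\begin{equation}\label{e.tree}
d^u(f^{-i}v',v)\le\frac a4
\ \Longrightarrow\ v'\text{ descends from }v
\ \Longrightarrow\ d^u(f^{-i}v',v)\le\frac{5a}4 .
\end{equation}
The second implication holds because $a/(1-\lambda)\le5a/4$. For the first, assume that $i\ge1$ and let $v''\in X_{j+1}$ be the ancestor of $v'$. Then $d^u(f^{-1}v'',v)\le\lambda\cdot5a/4+a/4\le a/2$. So $v$ is the unique point of $X_j$ nearest to $f^{-1}v''$.

Since $\mu$ is $u$-maximal, equality holds in~\eqref{e.rate}. By~\eqref{e.tree}, the descendants of $v$ of generation $i$ lie in $f^iW^u_{5a/4}(v)$. For $i\ge2$, their leaf balls of radius $a$ cover $f^iW^u_{a/8}(v)$, which contains $f^{i-3}W^u_r(f^3v)$ if $i\ge3$. By Proposition~\ref{p.growth}, their number lies between $ce^{ih}$ and $Ce^{ih}$ for all $i\ge0$.

\smallskip\noindent\emph{A random orbit.} Choose $v_n$ uniformly among the descendants of $x$ in $X_n$. Let $v_j\in X_j$ be its ancestors, let $\cF_j$ be the $\sigma$-algebra generated by $v_j$, and put $z_j=f^{j-n}v_n$. Then $d^u(z_j,v_j)\le5a/4$. If $j+l\le n$, the count of descendants gives
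\begin{equation}\label{e.cond}
ce^{-lh}\le\mathbb P(v_{j+l}=v'\mid\cF_j)\le Ce^{-lh}
\end{equation}
for every descendant $v'\in X_{j+l}$ of $v_j$.

Each point of $f^nY$ is within leaf distance $a$ of a point of $X_n$. These points of $X_n$ are distinct, and they descend from $x$ by~\eqref{e.tree}. So for large $n$ the event $D(\cE_n(z_0),\mu)\le2\theta$ has probability at least $ce^{-\theta n}$.

Now let $I_j\in\{0,1\}$, $0\le j\le n-l$, be any random variables such that $I_j$ is $\cF_{j+l}$-measurable. Along each residue class modulo $l$, the variables $I_j-\mathbb E(I_j\mid\cF_j)$ are martingale differences bounded by $1$. By the Azuma--Hoeffding inequality, the estimate
\begin{equation}\label{e.azuma}
\Big\lvert\frac1n\sum_{j=0}^{n-l}\big(I_j-\mathbb E(I_j\mid\cF_j)\big)\Big\rvert\le2l\sqrt\theta
\end{equation}
fails with probability at most $2le^{-2\theta n}$. Hence for large $n$ some orbit satisfies both~\eqref{e.azuma} and $D(\cE_n(z_0),\mu)\le2\theta$. We use such orbits with $l$ fixed, $\theta\to0$, and $n\to\infty$. Their empirical measures converge to $\mu$.

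\smallskip\noindent\emph{Proof of {\rm(a)}.} For each $v\in X_j$ take $y\in W^u_{a/8}(v)$ as in the hypothesis, and $v^+\in X_{j+l}$ within leaf distance $a$ of $f^ly$. By~\eqref{e.tree}, $v^+$ descends from $v$. Let $I_j$ be the indicator of the event $v_{j+l}=v_j^+$. If $I_j=1$, then $z_{j+l}\in W^u_{9a/4}(f^ly)\subset E$. By~\eqref{e.cond} and~\eqref{e.azuma}, the lower limit of $\cE_n(z_0)(E)$ is at least $ce^{-lh}$. As $E$ is closed, (a) follows.

\smallskip\noindent\emph{Proof of {\rm(b)}.} Call $v'\in X_{j+l}$ \emph{marked} if some outcome with $v_{j+l}=v'$ has $z_j\in U$. Let $I_j$ be the indicator that $v_{j+l}$ is marked. Then $\mathbf 1_U(z_j)\le I_j$.

Two outcomes with the same $v_j$ satisfy $d^u(z_j,z_j')\le5a/2$. If both points lie in $U$, then (G1) gives $d^u(z_{j+l},z_{j+l}')\le2r$. So by (G2), $v_j$ has at most $C$ marked descendants in $X_{j+l}$. If it has any, then every outcome through $v_j$ has $z_j\in W^u_{3a}(U)\subset T$. Thus $\mathbb E(I_j\mid\cF_j)\le Ce^{-lh}\mathbf 1_T(z_j)$, and~\eqref{e.azuma} gives
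\[
\cE_n(z_0)(U)\le Ce^{-lh}\,\cE_n(z_0)(T)+o(1).
\]
As $U$ is open and $T$ is closed, (b) follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p.rigid}}

By duality we may assume that some ergodic measure $\nu$ has $\chi(\nu)<0$. Suppose that $\mu$ is $u$-maximal and $s$-maximal. Put $\theta=\lvert\chi(\nu)\rvert/2$ and $\delta_1=\min\{\delta(\theta),a/4\}$. Let $R_1$ be given by Lemma~\ref{l.glue}(a) for $\delta_1$, and take $\tau_1$ with $\lambda^{\tau_1}R_1\le a/8$.

The points $q$ with $S_l(f^{-l}q)/l\to\chi(\nu)$ form a nonempty union of unstable leaves, hence a dense set. Fix such a $q$ and a number $\zeta>0$. The sequence $b(l)=S_l(f^{-l}q)+l\theta$ tends to $-\infty$. So there are arbitrarily large $m$ with $b(m)=\min_{0\le l\le m}b(l)$. For these,
\[
S_j(f^{-m}q)+j\theta=b(m)-b(m-j)\le0\qquad(0\le j\le m).
\]
Let $\gamma\ni f^{-m}q$ be a center curve of length $\delta_1$. By Lemma~\ref{l.dist}, $\lvert f^j\gamma\rvert\le\delta_1$ for $0\le j\le m$, and $\lvert f^m\gamma\rvert\le\delta_1e^{b(m)}$. Define
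\begin{align*}
E&=\{z:d(f^{-j}z,f^{-j}q)\le3a\text{ for }0\le j\le m,\ d(z,W^u_{3a}(q))\le\zeta\},\\
U&=\{z:d(f^{-j}z,f^{-j}q)<4a\text{ for }0\le j\le m,\ d(z,W^u_{3a}(q))<2\zeta\},\\
T_\zeta&=W^s_{3a}\big(\{z:d(z,W^u_{3a}(q))\le2\zeta\}\big).
\end{align*}

Given $x\in X$, choose $w\in W^u_{R_1}(f^{\tau_1}x)\cap W^s_{\delta_1}(\gamma)$. Then $f^{-\tau_1}w\in W^u_{a/8}(x)$. Moreover, $d(f^{m-j}w,f^{-j}q)\le a/2$ for $0\le j\le m$, and $d(f^mw,q)\le\delta_1(\lambda^m+e^{b(m)})$. By (G1) and (G2), if $m$ is large enough (independently of $x$), then $W^u_{9a/4}(f^mw)\subset E$.

So Lemma~\ref{l.gibbs}(a) applies to $E$ with $l=m+\tau_1$. The dual of Lemma~\ref{l.gibbs}(b) applies to $U$ and $T_\zeta$ with $l=m$. Together they give
\[
ce^{-(m+\tau_1)h}\le\mu(E)\le\mu(U)\le Ce^{-mh}\mu(T_\zeta).
\]
Hence $\mu(T_\zeta)\ge c_1$, where $c_1>0$ is independent of $q$ and $\zeta$. Letting $\zeta\to0$, we obtain
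\[
\mu\big(W^s_r(W^u_r(q))\big)\ge c_1
\]
for a dense set of points $q$. By (G2) the left side is upper semicontinuous in $q$, so the bound holds for every $q\in X$. Since $\mu$ is finite, this contradicts (G5).\qed

\section{Proofs of the main results}\label{s.proofs}

Recall that Axiom M and the existence of a hyperbolic ergodic measure imply that $W^u$ and $W^s$ are minimal.

\subsection{Proof of Theorem~\ref{t.index}}
The measure $\nu$ has the stable skeleton property by Lemma~\ref{l.notboth} and Proposition~\ref{p.skeleton}. So does $\mu$, by Proposition~\ref{p.skeleton} or Proposition~\ref{p.SH}. Now apply Proposition~\ref{p.horseshoe}.\qed

\subsection{Proof of Theorem~\ref{t.gap}}
In case (S) we have $\lambda=1/5$. In case (D) we may assume that $\lambda\le1/5$ by passing to an iterate $f^N$. Indeed, this keeps the strong foliations, and the $f^N$-ergodic components of an ergodic measure $\mu$ have entropy $Nh(\mu)$ and exponent $N\chi(\mu)$.

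If the theorem fails, there are ergodic measures with $h(\mu_i)\to\htop(f)$ and $\chi(\mu_i)\to0$. By Lemma~\ref{l.limit}, any accumulation point of this sequence contradicts Proposition~\ref{p.rigid}.\qed

\subsection{Proof of Corollary~\ref{c.linear}}
By Theorem~\ref{t.gap} we have $h(\mu)\le\htop(f)-\eta$. Choose an ergodic measure $\nu$ with $h(\nu)>\htop(f)-\eta/3$. It is hyperbolic. The measure $(1-0.9t)\mu+0.9t\nu$ is within $0.9t$ of $\mu$ and has entropy greater than $h(\mu)+0.6\eta t$. By Theorem~\ref{t.index} or its dual, it is approximated by horseshoes of the type of $\nu$.

In case (S), every hyperbolic ergodic measure has an ergodic twin of the same entropy whose exponent is zero or of the opposite sign~\cite[Fact 4]{DGR}. By Theorem~\ref{t.gap}, the twin of $\nu$ is hyperbolic. So both types occur.\qed

\subsection{Proof of Theorem~\ref{t.main}}
If item 1 holds, there are nonhyperbolic ergodic measures and no horseshoes, so item 2 fails. Assume that item 1 fails. By duality we may suppose that some ergodic measure has negative exponent.

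We first show that every ergodic measure $\omega$ is approximated by horseshoes. If $\omega$ is hyperbolic, this is Lemma~\ref{l.katok}. If it is nonhyperbolic and not topologically expanding, it follows from Theorem~\ref{t.index}. In the remaining case, Proposition~\ref{p.expanding}(b) provides an ergodic measure with positive exponent. By Lemma~\ref{l.notboth}, $\omega$ is not topologically contracting, so the dual of Theorem~\ref{t.index} applies.

Now let $\mu$ be a nonhyperbolic ergodic measure and let $\varepsilon>0$. There is a horseshoe $\Gamma'$ with $D(\Gamma',\mu)<\varepsilon$ and $\htop(f,\Gamma')>h(\mu)$. Indeed, if $\mu$ is topologically expanding or contracting, combine Proposition~\ref{p.expanding}(a) or its dual with the previous paragraph. Otherwise use Corollary~\ref{c.linear}.

Take an ergodic measure $\omega$ on $\Gamma'$ with $h(\omega)>h(\mu)$. Lemma~\ref{l.katok}, applied to $\omega$ with a value of entropy slightly larger than $h(\mu)$, gives the required horseshoe $\Gamma$.\qed

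\section{Examples}\label{s.examples}

We describe two kinds of step skew-products to which the axioms of~\cite{DGR} need not apply. In the first both indices are available, and in the second they are not.

\subsection{Projective examples}

\begin{proposition}
In case {\rm(S)}, assume that the fiber maps are the projective actions of matrices in $\mathrm{SL}(2,\bR)$. Then a nonhyperbolic ergodic measure is neither topologically contracting nor topologically expanding.
\end{proposition}

\begin{proof}
Let $u,v$ be the unit vectors at small angles $\pm t$ from a unit vector $x$. Suppose that $A\in\mathrm{SL}(2,\bR)$ maps the arc between them onto an arc of angle $\psi\le\pi/2$. Then $\lvert Au\rvert\lvert Av\rvert\sin\psi=\sin2t$ and
\[
4\lvert Ax\rvert^2\ge\lvert Au+Av\rvert^2\ge2\lvert Au\rvert\lvert Av\rvert .
\]
So the derivative of the projective map at $x$, which is $\lvert Ax\rvert^{-2}$, is at most $2\sin\psi/\sin2t$. Hence $S_n\to-\infty$ almost everywhere for a topologically contracting measure. But by Atkinson's theorem~\cite{Atk}, an ergodic measure with $\int\varphi\,d\mu=0$ has $\liminf\lvert S_n\rvert=0$ almost everywhere. The other case is dual.
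\end{proof}

For instance, take a finite symmetric generating set of $\mathrm{SL}(2,\bZ)$. Axiom M holds and there are hyperbolic periodic points. So Corollary~\ref{c.linear} gives horseshoes of both types near every nonhyperbolic ergodic measure. On the other hand, every $A\in\mathrm{SL}(2,\bZ)$ maps $(1,0)$ to a vector of norm at least $1$, so no composition expands at this direction. By the proof of Lemma~\ref{l.old}, the axioms of~\cite{DGR} fail.

\subsection{An example with only one index}

\begin{proposition}\label{p.thompson}
There is a step skew-product with $C^\infty$ fiber maps that satisfies Axiom M, has hyperbolic ergodic measures of both signs, and has a nonhyperbolic ergodic measure of entropy $\log2$ that is not a weak$\ast$ limit of periodic measures with negative exponent.
\end{proposition}

\begin{proof}
Thompson's group $T$ consists of the orientation preserving piecewise linear homeomorphisms of $\bR/\bZ$ that preserve the dyadic rationals, have dyadic break points, and have slopes in $2^\bZ$. It is finitely generated. It acts minimally, since it contains the dyadic rotations. Ghys and Sergiescu~\cite{GS} proved that it is topologically conjugate to a group of $C^\infty$ diffeomorphisms. We normalize the conjugacy to fix $0$.

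Take $g_+\in T$ that, near $0$, is the identity on the left and $x\mapsto2x$ on the right. Take $g_-\in T$ with the two sides exchanged, and put $g=g_+g_-$. Let $f_0,\dots,f_{k-1}$ be the smooth versions of a symmetric generating set that begins with $g,g^2$. Then Axiom M holds. The smooth versions of $g_\pm$ are the identity on one side of $0$, so $f_0'(0)=f_1'(0)=1$.

Let $\mu$ be the product of the uniform Bernoulli measure on $\{0,1\}^\bZ$ with $\delta_0$. It is ergodic, nonhyperbolic, and topologically expanding, and $h(\mu)=\log2$. By Lemma~\ref{l.ifs}, Proposition~\ref{p.expanding}(b), and Lemma~\ref{l.katok}, some composition has a hyperbolic repelling fixed point. Its inverse is also a composition, so both signs occur.

Consider a periodic orbit whose measure is close to $\mu$. It spends a proportion of time close to $1$ in the open set where $\xi_0\in\{0,1\}$ and $x$ is near $0$. In the piecewise linear model the slopes are at least $2$ there, and they are bounded below everywhere. So both one-sided slopes of the return map exceed $1$, and the periodic point is topologically repelling in its fiber. This property survives the conjugacy. Hence the exponent of the orbit is not negative.
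\end{proof}

In particular, this measure is not approximated by contracting horseshoes. By Theorem~\ref{t.main}, it is approximated by expanding ones.

\section*{Appendix. Local geometry}

In case (S), take $\lambda=c_0=1/5$ and $r=1/50$. Two points at leaf distance at most $1/5$ have the same fiber coordinate, and their leaf distance equals $d$. This gives (G1), (G4), and (G5), while (G2) is clear. For (G3), take the point that has the past symbols and the fiber coordinate of $y$, and the symbols of $\gamma$ at nonnegative indices.

In case (D), property (G2) follows from compactness and the continuity of the strong foliations. For small $r$ we have $d^u\le2d$ whenever $d^u\le2r\max\lVert Df\rVert$, and (G1) follows by induction.

For the remaining facts, use exponential charts with linear coordinates $v=(v^s,v^c,v^u)$ adapted to the splitting at the origin, and the maximum of the norms of the three components. These charts are uniformly bi-Lipschitz. At scales comparable to a small $r$, strong leaves and center curves are graphs of $\frac1{10}$-Lipschitz maps over the corresponding coordinate spaces. In (G4), if $c_0$ is small, the vector $y'-y$ is nonzero and its center component dominates. So it is not a chord of a local unstable leaf.

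For (G3), center the chart at the midpoint of $\gamma$, and let $b$ be a small uniform multiple of $t$. For $\lvert v\rvert\le b$ define three points:
\begin{itemize}
\item $g$ is the point of $\gamma$ with $g^c=v^c$;
\item $P(v)$ is the point of the local stable leaf of $g$ with $P^s=g^s+v^s$;
\item $P'(v)$ is the point of the local unstable leaf of $y$ with $(P')^u=y^u-v^u$.
\end{itemize}
If $c_0$ is small, then $\lvert v-P(v)+P'(v)\rvert\le\lvert y\rvert+3b/10\le b$. By Brouwer's theorem, the continuous map $v\mapsto v-P(v)+P'(v)$ has a fixed point. There $P(v)=P'(v)$ is the required intersection.

Finally, by Brin, Burago, and Ivanov~\cite[proof of Proposition 3.4]{BBI} (see also~\cite[Section 2.1]{DGRZ}), for a short center curve $\gamma$ and small $r$ the set $W^u_r(\gamma)$ lies in a small $C^1$ disk tangent to $E^c\oplus E^u$. A local stable leaf meets this disk at most once. By (G4), the sets $W^u_r(q)$, $q\in\gamma$, are pairwise disjoint. This proves (G5).

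\end{document}
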